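# Special unipotent representations of type A via the Casimir operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbasch, Ma, Sun and Zhu described the special unipotent representations of $\mathrm{SL}_n(\mathbb R)$, $\mathrm{SL}_{n/2}(\mathbb H)$, $\mathrm{SU}(p,q)$ and $\mathrm{SL}_n(\mathbb C)$ by restriction from the corresponding general linear or unitary groups. Their proof rests on a counting theorem from the theory of cells and coherent continuation. We give an elementary proof of the full theorem, based on one bound for the quadratic Casimir operator.

## 1. Introduction

Let $n\ge2$, and let $(G,G')$ be one of the pairs
$$(\mathrm{SL}_n(\mathbb R),\mathrm{GL}_n(\mathbb R)),\quad(\mathrm{SL}_{n/2}(\mathbb H),\mathrm{GL}_{n/2}(\mathbb H)),\quad(\mathrm{SU}(p,q),\widetilde{\mathrm U}(p,q)),\quad(\mathrm{SL}_n(\mathbb C),\mathrm{GL}_n(\mathbb C)).$$
In the second pair $n$ is even. In the third, $p+q=n$ and
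$$\widetilde{\mathrm U}(p,q)=\{(u,t)\in \mathrm U(p,q)\times \mathrm U(1):\det u=t^2\}.$$
We write $\mathfrak{sl}_n$ and $\mathfrak{gl}_n$ for the complex Lie algebras.

Fix a nilpotent orbit $\check{\mathcal O}$ in the dual Lie algebra. In the first three cases it is given by a partition $n=r_1+\dots+r_k$, and it determines the infinitesimal character
$$\lambda=\Big(\tfrac{r_1-1}2,\tfrac{r_1-3}2,\dots,\tfrac{1-r_1}2,\ \dots,\ \tfrac{r_k-1}2,\tfrac{r_k-3}2,\dots,\tfrac{1-r_k}2\Big).\tag{1}$$
For $\mathrm{SL}_n(\mathbb C)$ the complexified Lie algebra is $\mathfrak{sl}_n\times\mathfrak{sl}_n$, and $\check{\mathcal O}$ determines a pair $(\lambda_1,\lambda_2)$ of such vectors, not necessarily equal.

The kernel of an infinitesimal character lies in a unique maximal two-sided ideal of the enveloping algebra (see [BMSZ1, §2.1]). By definition [BV], $\mathrm{Unip}_{\check{\mathcal O}}(G)$ is the set of isomorphism classes of irreducible Casselman–Wallach representations annihilated by this ideal. The set $\mathrm{Unip}_{\check{\mathcal O}}(G')$ is defined in the same way. As in [BMSZ], representations of $\widetilde{\mathrm U}(p,q)$ need not be genuine.

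**Theorem A** ([BMSZ, Theorem 1.1]).

(a) *Let $G=\mathrm{SL}_n(\mathbb R)$. Let $\mathcal U_0$ be the set of $\pi\in\mathrm{Unip}_{\check{\mathcal O}}(G')$ with $\pi\otimes\mathrm{sgn}\cong\pi$. Let $\mathcal U_+$ consist of one member of each remaining pair $\{\pi,\pi\otimes\mathrm{sgn}\}$ in $\mathrm{Unip}_{\check{\mathcal O}}(G')$. Then*
$$\mathrm{Unip}_{\check{\mathcal O}}(G)=\{\pi|_G:\pi\in\mathcal U_+\}\ \sqcup\bigsqcup_{\pi\in\mathcal U_0}\{\pi|_G^+,\pi|_G^-\},$$
*where $\pi|_G^\pm$ are the two inequivalent irreducible summands of $\pi|_G$.*

(b) *In the other three cases, $\pi|_G$ is irreducible for every $\pi\in\mathrm{Unip}_{\check{\mathcal O}}(G')$, and $\pi\mapsto\pi|_G$ is a bijection $\mathrm{Unip}_{\check{\mathcal O}}(G')\to\mathrm{Unip}_{\check{\mathcal O}}(G)$.*

As observed in [BMSZ], this transfers the known unitarity of special unipotent representations from $G'$ to $G$.

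### Previous work

The difficult point is surjectivity in (b) for $\mathrm{SU}(p,q)$ and $\mathrm{SL}_n(\mathbb C)$. In [BMSZ] it is proved by counting both sides. The count needs:

- the coherent continuation representations of both groups, computed from the classification of irreducible representations;
- the Lusztig left cell attached to $\check{\mathcal O}$;
- the counting theorem [BMSZ1, Corollary 2.2], which rests on Kazhdan–Lusztig cells, primitive ideal theory and the Springer correspondence.

For complex groups there is also a general classification of special unipotent representations [BV, LMM]. More recent work proves unitarity in much greater generality [DM, AIMV]. Yu [Y] classifies the representations attached to quasi-distinguished orbits, again proving exhaustion by counting. I know of no proof of Theorem A in the literature simpler than the original.

### What is new

We replace the count by a direct proof of the following statement. Let $\mu_n$ be the group of scalar matrices $\zeta$ with $\zeta^n=1$.

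**Theorem B.** *Let $G=\mathrm{SL}_n(\mathbb C)$ or $\mathrm{SU}(p,q)$, and let $\omega:\mu_n\to\mathbb C^\times$ be the central character of some $\pi\in\mathrm{Unip}_{\check{\mathcal O}}(G)$. Then $\omega=1$ for $\mathrm{SL}_n(\mathbb C)$, and $\omega^2=1$ for $\mathrm{SU}(p,q)$.*

Theorem B is a reformulation of the difficult point, and the contribution of this paper is its proof. We use no classification of irreducible representations, coherent continuation, cells or associated varieties. Beyond the definitions, we need only admissibility, basic facts about highest weight modules and compact groups, and Clifford theory for a subgroup of index two.

Several ideas come from elsewhere. The reduction in §2 follows [BMSZ, §2]. Lemma 1 is a quantitative type A form of Vogan's weak unipotence ([V], [BV, Proposition 5.10], [MY]). That such properties depend only on the annihilator is noted in [DM] and [MY]. The operators in §5 are adapted from the graded Hecke algebra actions of [AS, EFM, CT], and Lemma 2 is the usual rank-one intertwiner for such algebras. We prove everything we need about them.

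## 2. Theorem B implies Theorem A

Let $Z^\circ$ be the identity component of the centre of $G'$. The complexified Lie algebras satisfy $\mathfrak g'=\mathfrak g\oplus\mathfrak z$. Let $I\subset U(\mathfrak g)$ be the maximal ideal attached to $\check{\mathcal O}$. The coordinates in (1) sum to zero, so the corresponding maximal ideal of $U(\mathfrak g')$ is generated by $I$ and $\mathfrak z$. Thus $\mathrm{Unip}_{\check{\mathcal O}}(G')$ consists of the irreducible representations of $G'/Z^\circ$ annihilated by $I$.

(a) Here $G'/Z^\circ\cong\{g:\det g=\pm1\}$ contains $G$ with index two. By Clifford theory, each irreducible representation of $G$ occurs in the restriction of an irreducible representation $\pi$ of $G'/Z^\circ$, unique up to tensoring with $\mathrm{sgn}$. The restriction is irreducible if $\pi\otimes\mathrm{sgn}\not\cong\pi$. Otherwise it is the sum of two inequivalent irreducible representations that are conjugate under $G'$. Since $I$ is $\mathrm{Ad}(G')$-stable, it annihilates any given summand if and only if it annihilates $\pi$. This proves (a).

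(b) The groups $Z^\circ$ are as follows.

| $G$ | $Z^\circ$ | $G\cap Z^\circ$ |
|---|---|---|
| $\mathrm{SL}_{n/2}(\mathbb H)$ | $\mathbb R_{>0}$ | $\{1\}$ |
| $\mathrm{SL}_n(\mathbb C)$ | $\mathbb C^\times$ | $\mu_n$ |
| $\mathrm{SU}(p,q)$ | $\{(w^2 1_n,w^n):w\in\mathrm U(1)\}$ | $\{\zeta^2:\zeta\in\mu_n\}$ |

In each case $G'=GZ^\circ$, so $G'/Z^\circ=G/(G\cap Z^\circ)$. Restriction therefore identifies $\mathrm{Unip}_{\check{\mathcal O}}(G')$ with the set of members of $\mathrm{Unip}_{\check{\mathcal O}}(G)$ that are trivial on $G\cap Z^\circ$. By the table and Theorem B, this is every member. ∎

## 3. The Casimir bound

Let $e_{ab}$ be the matrix units of $\mathfrak{gl}_n$, and put
$$\Delta=\sum_{a,b}e_{ab}e_{ba}\in U(\mathfrak{gl}_n),\qquad \rho=\big(\tfrac{n-1}2,\dots,\tfrac{1-n}2\big).$$
The element $\Delta$ is central. It acts by $\|\nu\|^2-\|\rho\|^2$ on a highest weight module of highest weight $\nu-\rho$. For $\lambda$ as in (1), let $I_\lambda\subset U(\mathfrak{sl}_n)$ be the maximal ideal with infinitesimal character $\lambda$.

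**Lemma 1.** *Let $V$ be a $\mathfrak{gl}_n$-module annihilated by $I_\lambda$, on which $1_n\in\mathfrak{gl}_n$ acts by $z\in\mathbb R$. Then $\Delta$ acts on $V$ by*
$$\delta=\|\lambda\|^2-\|\rho\|^2+z^2/n.$$
*Let $F$ be a finite-dimensional algebraic representation of $\mathrm{GL}_n(\mathbb C)$ on which $1_n\in\mathfrak{gl}_n$ acts by $m\in\mathbb Z$. Then every eigenvalue of $\Delta$ on $V\otimes F$ lies in*
$$\delta+\frac{2zm}{n}+|m|+\mathbb Z_{\ge0}.\tag{2}$$

*Proof.* Let $\mathfrak q$ be the block upper triangular subalgebra with Levi factor $\mathfrak l=\mathfrak{gl}_{r_1}\times\dots\times\mathfrak{gl}_{r_k}$. Then $2\lambda$ is the sum of the positive roots of $\mathfrak l$. Put $\nu=\lambda+\frac zn(1,\dots,1)$. Since $\nu-\rho$ is constant on each block, we can form the generalized Verma module
$$M=U(\mathfrak{gl}_n)\otimes_{U(\mathfrak q)}\mathbb C_{\nu-\rho}.$$
Its annihilator in $U(\mathfrak{sl}_n)$ is a proper ideal with infinitesimal character $\lambda$, and hence lies in $I_\lambda$. Also $1_n$ acts by $z$ on both $M$ and $V$. Therefore
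$$\operatorname{Ann}M\subset\operatorname{Ann}V\quad\text{in }U(\mathfrak{gl}_n).\tag{3}$$
In particular $\Delta$ acts on $V$, as on $M$, by $\|\nu\|^2-\|\rho\|^2=\delta$.

The tensor identity gives $M\otimes F\cong U(\mathfrak{gl}_n)\otimes_{U(\mathfrak q)}(\mathbb C_{\nu-\rho}\otimes F)$. A composition series of the $\mathfrak q$-module $F$ thus gives a finite filtration of $M\otimes F$. Each successive quotient is a highest weight module of highest weight $\nu+\xi-\rho$, where $\xi\in\mathbb Z^n$ is $\mathfrak l$-dominant and $\sum_a\xi_a=m$. On this quotient $\Delta$ acts by
$$\|\nu+\xi\|^2-\|\rho\|^2=\delta+\frac{2zm}n+2\langle\lambda,\xi\rangle+\|\xi\|^2.$$
Here $2\langle\lambda,\xi\rangle$ is a nonnegative integer by dominance, and $\|\xi\|^2$ is an integer with $\|\xi\|^2\ge\sum_a|\xi_a|\ge|m|$. So $f(\Delta)$ annihilates $M\otimes F$ for some nonzero polynomial $f$ whose roots all lie in (2).

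Choose a basis of $F$. For any module $W$, the operator $f(\Delta)$ acts on $W\otimes F$ through a matrix with entries in $U(\mathfrak{gl}_n)$, and this matrix does not depend on $W$. Its entries annihilate $M$, so by (3) they annihilate $V$. Hence $f(\Delta)$ annihilates $V\otimes F$. ∎

### Set-up for Theorem B

Let $V$ be the Harish-Chandra module of $\pi$. Put
$$K=\mathrm U(n)\ \text{ if }G=\mathrm{SL}_n(\mathbb C),\qquad K=\mathrm U(p)\times\mathrm U(q)\ \text{ if }G=\mathrm{SU}(p,q).$$
The group $K$ is the product of the maximal compact subgroup $K\cap G$ of $G$ and the scalars $\mathrm U(1)$, which meet in $\mu_n$. Given any integer $z$ with $\omega(\zeta)=\zeta^z$, we can therefore extend the action of $K\cap G$ on $V$ to $K$, letting $w\in\mathrm U(1)$ act by $w^z$.

Let $E=\mathbb C^n$. A *word* of length $d\ge0$ is a tensor product $F=E_1\otimes\dots\otimes E_d$ with each $E_i\in\{E,E^*\}$. Since $E$ is a faithful representation of $K$, every irreducible representation of $K$ occurs in a word. Hence $(V\otimes F)^K\ne0$ for some word $F$. For any such word, the action of $\mathrm U(1)$ shows that $1_n$ acts on $F$ by $m=-z$.

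## 4. Proof of Theorem B for $\mathrm{SL}_n(\mathbb C)$

There are commuting complex-linear actions $L,R$ of $\mathfrak{sl}_n$ on $V$ such that $x\in\mathrm{Lie}(G)$ acts by $L(x)+R(\bar x)$. The ideals $I_{\lambda_1}\otimes1$ and $1\otimes I_{\lambda_2}$ generate a proper ideal with infinitesimal character $(\lambda_1,\lambda_2)$, so they annihilate $V$.

Twisting $\pi$ by $g\mapsto\bar g$ exchanges $L$ and $R$ and inverts $\omega$. We may therefore assume $\|\lambda_1\|\ge\|\lambda_2\|$.

Choose $z$ with $0\le z<n$, and extend $L,R$ to $\mathfrak{gl}_n$ by $L(1_n)=z$ and $R(1_n)=0$. Then $x\in\mathrm{Lie}(K)$ acts by $L(x)-R(x^\top)$.

Take a word $F$ and a nonzero $v\in(V\otimes F)^K$. On $V\otimes F$, let $L$ act diagonally and let $R$ act on $V$ alone. Invariance of $v$ says that $L(e_{ab})v=R(e_{ba})v$ for all $a,b$. Since $L$ and $R$ commute,
$$L(\Delta)v=\sum_{a,b}L(e_{ab})R(e_{ab})v=\sum_{a,b}R(e_{ab})R(e_{ba})v=(\|\lambda_2\|^2-\|\rho\|^2)\,v.$$
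Lemma 1, applied to $L$ with $m=-z$, now gives
$$0\ \ge\ \|\lambda_2\|^2-\|\lambda_1\|^2\ \ge\ \frac{z^2}n-\frac{2z^2}n+z\ =\ z\Big(1-\frac zn\Big).$$
Hence $z=0$, that is, $\omega=1$. ∎

## 5. Proof of Theorem B for $\mathrm{SU}(p,q)$

We use one fact from linear algebra.

**Lemma 2.** *Let $s,A$ be operators with $s^2=1$ and $sAs+A=\kappa s$ for a scalar $\kappa$. Suppose $Av=\alpha v$, where $v\neq0$ and $2\alpha\ne\pm\kappa$. Then $v'=(2\alpha s-\kappa)v$ is nonzero and $Av'=-\alpha v'$.*

*Proof.* We have $As=\kappa-sA$, so $Av'=\alpha\kappa v-2\alpha^2sv=-\alpha v'$. Also $(2\alpha s+\kappa)v'=(4\alpha^2-\kappa^2)v\ne0$. ∎

Suppose that $\omega^2\ne1$. Then we can choose $z$ with
$$0<|z|<n/2.$$
Letting $1_n$ act by $z$ makes $V$ a $(\mathfrak{gl}_n,K)$-module. Let $d$ be the least length of a word $F$ with $(V\otimes F)^K\ne0$. Since $z\ne0$, we have $d\ge1$. Put
$$S=\bigoplus(V\otimes E_1\otimes\dots\otimes E_d)^K,$$
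where the sum is over all $2^d$ words of length $d$. This space is nonzero, and it is finite-dimensional by admissibility.

Number the tensor factors $0,1,\dots,d$. Let $\Delta_i$ be the action of $\Delta$ on the tensor product of the factors $0,\dots,i$. Let $\Omega_{ji}$ be the action of $\sum_{a,b}e_{ab}\otimes e_{ba}$ on the factors $j$ and $i$. Since $\Delta$ acts by $n$ on $E$ and on $E^*$, we have
$$Y_i:=\tfrac12(\Delta_i-\Delta_{i-1})=\frac n2+\sum_{0\le j<i}\Omega_{ji}\qquad(1\le i\le d).\tag{4}$$
Each $\Delta_i$ commutes with $K$, and with the diagonal action of $\mathfrak{gl}_n$ on the factors $0,\dots,j$ whenever $j\ge i$. So the $Y_i$ commute with one another and preserve each summand of $S$.

Call $y=(y_1,\dots,y_d)$ a *weight* if it is a joint eigenvalue of $(Y_1,\dots,Y_d)$ on $S$. The set of weights is finite and nonempty. In Steps 1–3, $y$ is any weight and $v$ is a corresponding joint eigenvector in a single summand of $S$.

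**Step 1.** *Each $y_i$ is real, $2y_i\notin\mathbb Z$, and $y_1+\dots+y_d>0$.*

Let $1_n$ act on $E_1\otimes\dots\otimes E_i$ by $m_i$. Then $m_i-m_{i-1}=\pm1$ and $m_d=-z$. The operator $\Delta_i$ acts on $v$ by $\delta+2(y_1+\dots+y_i)$, so Lemma 1 gives
$$2(y_1+\dots+y_i)\in \frac{2zm_i}n+|m_i|+\mathbb Z_{\ge0}.$$
Taking differences, $2y_i\in\pm2z/n+\mathbb Z$, and this set contains no integer. Taking $i=d$, we get $2\sum_i y_i\ge|z|\,(1-2|z|/n)>0$.

**Step 2.** *If $y_{i+1}-y_i\notin\mathbb Z$, then exchanging $y_i$ and $y_{i+1}$ gives a weight.*

Let $s$ be the involution of $S$ that exchanges the tensor factors $i$ and $i+1$. It commutes with $\Delta_j$ for $j\ne i$. Hence it commutes with $Y_i+Y_{i+1}$ and with $Y_j$ for $j\ne i,i+1$. By (4), $sY_is=Y_{i+1}-\Omega_{i,i+1}$. So $A=Y_{i+1}-Y_i$ satisfies
$$sAs+A=2\Omega_{i,i+1}.$$

If $E_i=E_{i+1}$, then $\Omega_{i,i+1}=s$ on the summand containing $v$. Apply Lemma 2 on this summand with $\kappa=2$ and $\alpha=y_{i+1}-y_i$. Passing from $v$ to $v'$ negates the eigenvalue of $A$ and preserves those of $Y_i+Y_{i+1}$ and of the other $Y_j$. This is the required exchange.

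If $E_i\ne E_{i+1}$, note that on $E\otimes E^*$ the operator $\sum e_{ab}\otimes e_{ba}$ sends $u\otimes\varphi$ to $-\varphi(u)\sum_a e_a\otimes e_a^*$. So $\Omega_{i,i+1}$ factors through the contraction of the two factors. The contraction of $v$ is a $K$-fixed vector for a word of length $d-2$, and is zero by minimality of $d$. Thus $Asv=-sAv$, and $sv$ has the required eigenvalues.

**Step 3.** *Replacing $y_d$ by $-y_d$ gives a weight.*

Let $\varepsilon$ be the group element $\mathrm{diag}(1_p,-1_q)$ acting on the last factor only. This element is central in $K$, so $\varepsilon$ is an involution of $S$. It commutes with $Y_1,\dots,Y_{d-1}$.

Group the factors $0,\dots,d-1$ together, so that $Y_d=\frac n2+\sum_{a,b}e_{ab}\otimes e_{ba}$. Write $a\sim b$ if $e_{ab}\in\mathfrak{gl}_p\times\mathfrak{gl}_q$. Conjugation by $\varepsilon$ fixes the terms with $a\sim b$ and negates the other terms of the sum. For $a\sim b$, the operators $e_{ab}\otimes1$ and $-1\otimes e_{ab}$ agree on $K$-fixed vectors. Hence, on $S$,
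$$\varepsilon Y_d\varepsilon+Y_d=n+2\sum_{a\sim b}e_{ab}\otimes e_{ba}=n-2\sum_{a\sim b}1\otimes e_{ba}e_{ab}=(q-p)\,\varepsilon.$$
The last equality holds because, on both $E$ and $E^*$, the element $\sum_{a\sim b}e_{ba}e_{ab}$ acts by $p$ where $\varepsilon=1$ and by $q$ where $\varepsilon=-1$.

By Step 1, $2y_d\ne\pm(q-p)$. Lemma 2, with $s=\varepsilon$, $A=Y_d$ and $\kappa=q-p$, gives the required eigenvector.

**Conclusion.** Choose a weight $y$ whose coordinate sum is smallest. This sum is positive by Step 1. So there is a coset $C\in\mathbb R/\mathbb Z$ such that the coordinates of $y$ lying in $C$ have positive sum. Again by Step 1, $C\ne-C$.

Take the rightmost coordinate lying in $C$. It differs from every coordinate to its right by a non-integer, so Step 2 lets us move it to the last place. Negate it by Step 3. It now lies outside $C$. Repeat until no coordinate lies in $C$.

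The result is a weight obtained from $y$, up to order, by negating exactly the coordinates that lay in $C$. Its sum is smaller than that of $y$, a contradiction. Therefore $\omega^2=1$. This completes the proofs of Theorems B and A. ∎

**Remark.** For $\mathrm{SU}(p,q)$ the conclusion cannot be improved to $\omega=1$. The two limits of discrete series of $\mathrm{SU}(1,1)$ are special unipotent for $\check{\mathcal O}=\{0\}$ and have nontrivial central character. This is why Theorem A needs the double cover $\widetilde{\mathrm U}(p,q)$.
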